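# Minimum-Length Scheduling under Path Loss: Hardness for Every Non-Constant Rate Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of clearing finite queues on interfering wireless links in the least time. Angelakis, Ephremides, He and Yuan proved it NP-hard for every continuous, strictly increasing rate function, using a channel matrix that copies an arbitrary graph. We show that neither the free channel matrix nor the regularity of the rate function is needed. (i) For every non-constant, non-decreasing rate function and every positive path-loss exponent, the problem is strongly NP-hard for links in the Euclidean plane with equal powers and demands in $\{1,2,3\}$. Only constant rate functions therefore give a tractable problem, unless P = NP. (ii) For a class of rate functions that includes the Shannon formula, approximation within any factor below $13/12$ is NP-hard, even with equal powers and all nodes on a line.

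## I. Introduction

When wireless links share a channel, a scheduler must choose the sets of links that transmit together and the time given to each set. In minimum-length scheduling, every link starts with a finite queue, and the aim is to clear all queues as early as possible. The rate of a link is a function $F$ of its signal-to-interference-plus-noise ratio (SINR). We ask for which $F$ the problem is hard when the channel gains are determined by the positions of the nodes.

Angelakis et al. [1, Theorem 3] proved NP-hardness for every continuous, strictly increasing $F$ by a reduction from fractional coloring. Their cross gains form the adjacency matrix of a graph, so the proof does not apply to distance-based propagation. Freely chosen gains also underlie the hardness of sum-rate maximization in [2] and the inapproximability results in [3].

For gains given by distances, the hardness results we know concern a single SINR threshold and indivisible time slots. Goussevskaia, Oswald and Wattenhofer [4] gave a reduction from Partition. Lin and Schalekamp [5] treated power control with path-loss exponent at least 3. On the positive side, there is a polynomial algorithm for a fixed number of clusters of interchangeable links [6]. Geometric instances also admit approximation guarantees far better than those possible for arbitrary gains [7], [8].

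Our main result, Theorem 6, settles the exact complexity in the plane. The problem is strongly NP-hard for every non-constant, non-decreasing $F$ and every path-loss exponent $\alpha>0$. This holds with equal powers, nearly equal link lengths, and total interference far below the noise. Our second result, Theorem 9, excludes a polynomial-time approximation scheme for Shannon rates, already on a line.

Theorem 6 uses chains of alternately active sites to carry binary values. Pichler et al. [9] used such chains to prove hardness of energy minimization for planar particles with repulsion exponent 6. Exponents 2 and 1 were treated recently in [10], [11]. Besides covering all exponents, our arrangement must have a further property: the interference at each active site is known without knowing a solution. This is what allows an arbitrary $F$. Theorem 9 builds on [13]–[15].

## II. System Model

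There are $N$ links. Link $i$ has a transmitter, a receiver, and a demand $d_i>0$. All nodes are distinct points of the plane, and the gain over distance $x$ is $x^{-\alpha}$. All powers and the noise variance equal 1.

A *group* is a set $S$ of simultaneously active links. Let $G_{ji}$ be the gain from transmitter $j$ to receiver $i$. The rate of $i\in S$ is
$$
r_{iS}=F\left(\frac{G_{ii}}{1+\sum_{j\in S\setminus\{i\}}G_{ji}}\right),
$$
and $r_{iS}=0$ for $i\notin S$.

The exponent $\alpha>0$ and the non-decreasing function $F:(0,\infty)\to[0,\infty)$ are fixed. As in [1], rates are assumed to be efficiently computable. Precisely, $\alpha$ and the values of $F$ at rational points can be computed to accuracy $\theta$ in time polynomial in $1/\theta$ and the input length.

## III. The Rate Function $F$

A monotone function may have jumps, or zero derivative almost everywhere. In place of a derivative, we use a point at which a smooth function almost touches it from above. Write $h(y)=F(1/y)$.

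**Lemma 1.** *Suppose $F$ is not constant. There are constants $c_0,C_0>0$ with the following property. For every small $\theta>0$, one can find in time polynomial in $1/\theta$ a rational $y^*\in[c_0,C_0]$ such that $h^*=h(y^*)\ge c_0$ and, for some $\mu\in[c_0,C_0]$,*
$$
h((1+t)y^*)\le h^*\big(1-\mu t+C_0(t^2+\theta)\big)\qquad\text{for all }|t|\le \tfrac12. \tag{1}
$$

*Proof.* Fix rationals $0<a<b$ with $3\delta:=h(a)-h(b)>0$. Let $\phi(y)=(3a/(4y))^k$, where the integer $k\ge1$ satisfies $(3/4)^k\le\delta$ and $(3/2)^k\ge h(a/4)$. Then $h-\phi$ is at least $h(b)+2\delta$ at $a$. It is at most $h(b)$ on $[a/4,a/2]$ and on $[b,2b]$.

Since $h$ is non-increasing, rounding a point of $[a/4,2b]$ down to a grid lowers $h-\phi$ by at most a constant times the mesh. A grid search therefore finds a point $y^*$ at which $h-\phi$ is within $\theta$ of its supremum on this interval. For $\theta<\delta$ we get $a/2<y^*<b$ and $h^*\ge\delta$. For $|t|\le1/2$,
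$$
h((1+t)y^*)\le h^*+\phi(y^*)\big((1+t)^{-k}-1\big)+\theta .
$$
Taylor's formula gives (1) with $\mu=k\phi(y^*)/h^*$. ∎

## IV. Linear Programming Formulation

The minimum schedule length is
$$
T^*=\min\Big\{\sum_S T_S:\ \sum_S r_{iS}T_S\ge d_i\text{ for all } i,\quad T_S\ge0\Big\}.
$$
Requiring equality in the demand constraints gives the same value [1, Lemma 1]. To approximate $T^*$ within a factor $\varrho$ means to compute a number in $[T^*,\varrho T^*]$.

Our lower bounds use weak duality. For any weights $\pi_i>0$,
$$
T^*\ \ge\ \frac{\sum_i\pi_id_i}{\max_S\sum_i\pi_ir_{iS}}. \tag{2}
$$

## V. A Planar Arrangement with Prescribed Interference

In this section we encode 3-colorability of a graph $\mathcal G$ in a planar point set. The construction does not involve $F$.

**Clauses.** For $k\in\mathbb Z_3$, introduce a $\pm1$ variable $\chi_{v,k}$ for each vertex $v$ and $\chi_{uv,k}$ for each edge $uv$. The clauses are the triples
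$$
\{\chi_{v,0},\chi_{v,1},\chi_{v,2}\}\quad\text{and}\quad\{\chi_{u,k},\chi_{v,k},\chi_{uv,k}\}.
$$
A solution gives $+1$ to exactly one variable of every clause. Solutions correspond to proper 3-colorings, with $\chi_{uv,k}=1$ for the color missing from $uv$. Shifting the colors cyclically gives three solutions, and each variable equals $+1$ in exactly one of them.

**Junctions.** We use three kinds of junctions. Their ports carry numbers called *spins*, subject to linear equations.

- At a 2-junction the two spins are opposite.
- At a 3-junction $\nu$ the spins sum to a prescribed $q_\nu\in\{\pm1\}$.
- At a 4-junction the spins of ports $1,2,3,4$ have the form $\chi,-\chi,\chi,-\chi$.

A *connection* joins two ports and requires their spins to be opposite.

Create a 4-junction for each occurrence of a variable. Order the occurrences of each variable cyclically, and connect port 3 of each to port 4 of the next. This forces them to have the same value $\chi$. For each clause, connect ports 1 of its three occurrences to a new 3-junction with $q=1$, and ports 2 to a new 3-junction with $q=-1$. Each of these says that the three variables sum to $-1$. Hence the feasible $\pm1$ spin assignments correspond to the solutions of the clauses.

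**Drawing.** Place the junctions at the centers of unit squares in a row, with unit gaps. Connections leave a junction at equal angles, in the order of the ports. They run to the bottom of the square along disjoint polygonal paths, following one fixed picture for each junction type. The $j$th connection continues vertically from its two exit points to depth $j$ below the row, where a horizontal segment closes it.

Insert a 2-junction at every corner. At every crossing, insert a 2-junction into the horizontal segment and leave the vertical segment unbroken. Finally, split each resulting segment by one more 2-junction, called *free*, at a small fixed distance from an endpoint.

Let $n$ be the final number of segments. Each has exactly one free endpoint, and the drawing has diameter $O(n)$. Segments meet only at junctions, at angles $\Omega(1)$. Disjoint segments, distinct junctions, and a junction and a segment not containing it are at distance $\Omega(1)$.

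Asymptotic notation refers to $n\to\infty$, with constants depending only on $\alpha$ and $F$. Graphs of bounded size can be decided directly.

**Sites.** Choose $n\ll\rho\ll R\ll L$, each a sufficiently large fixed power of the preceding one, so that
$$
n^2\rho^{-\alpha},\quad n^2\rho^2R^{-\alpha},\quad n/R,\quad R/L,\quad n^4\rho^2R^{1+\alpha}L^{-\alpha}\ \longrightarrow\ 0. \tag{3}
$$
Magnify the drawing by $L$. On each segment place an even number of *sites* at unit spacing. They start at distance exactly $R$ from the non-free endpoint and stop at distance between $R$ and $R+3$ from the free one. These sites form a *wire*. Different wires are at distance $\Omega(R)$.

Denote all sites by $z_1,\dots,z_M$. Then $M=\Omega(nL)$ and $M=O(n^2L)$, and we may assume $|z_i|=O(M)$. Put $g_{ij}=|z_i-z_j|^{-\alpha}\le1$ for $i\ne j$, and $g_{ii}=0$. Fix a constant integer $p$ such that
$$
M^2\rho^{-p}\le L^{-\alpha-1}. \tag{4}
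$$

A *configuration* is a vector $s\in[-1,1]^M$. It is *binary* if all entries are $\pm1$. It is *alternating* if consecutive sites of every wire have opposite entries. For an end $e$ of a wire, let $z_{e,0},z_{e,1},\dots$ be the sites counted from that end, and let $s_e$ be the entry at $z_{e,0}$. An alternating configuration is *valid* if the end spins $s_e$ satisfy all junction equations.

In an alternating configuration the two ends of a wire have opposite spins. A path of wires and 2-junctions therefore acts as a connection. Thus a valid binary configuration exists if and only if $\mathcal G$ is 3-colorable.

The next lemma, a form of Euler's transformation of alternating sums, replaces a wire by its two ends.

**Lemma 2.** *There are constants $\lambda_0,\dots,\lambda_{p-1}$ with sum $1/2$ such that the following holds. Let a wire with $\ell>p$ sites carry alternating values $s_i\in[-2,2]$. Let the $p$th derivative of $f$ along the wire be bounded by $B$. Then*
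$$
\sum_{i\text{ on the wire}}s_if(z_i)=\sum_{\text{ends }e}s_e\sum_{u<p}\lambda_uf(z_{e,u})+O(\ell B).
$$

*Proof.* Number the sites $0,\dots,\ell-1$. For $0\le a\le\ell-1-p$, the sum
$$
2^{-p}\sum_k\binom pk s_{a+k}f(z_{a+k})
$$
is a bounded multiple of a $p$th difference, so it is $O(B)$. Add these sums over $a$. If $X$ is binomial with parameters $p$ and $1/2$, the term $s_uf(z_u)$ gets the coefficient $1-\Pr[X>u]-\Pr[X>\ell-1-u]$. The formula follows with $\lambda_u=(-1)^u\Pr[X>u]$. Their sum is $\Pr[X\text{ is odd}]=1/2$. ∎

Define
$$
E(s)=\sum_{i,j}g_{ij}s_is_j,\qquad
H(s)=E(s)-\tfrac12R^{-\alpha}3^{-\alpha/2}\sum_{\text{3-junctions }\nu}q_\nu\sum_{e\text{ at }\nu}s_e .
$$

**Lemma 3.** *There are explicit numbers $H_0$ and $\Delta=\Theta(R^{-\alpha})$ such that every valid binary configuration has $H(s)=H_0+o(\Delta)$, and every other binary configuration has $H(s)\ge H_0+20\Delta$.*

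*Proof.* First let $s$ be alternating. Pairs of sites on the same wire contribute a number $E_0$ independent of $s$. For pairs of different wires, apply Lemma 2 in each variable, with $B=O(R^{-\alpha-p})$. By (4), the total error is $O(L^{-\alpha-1})$.

Ends at different junctions contribute $O(n^2L^{-\alpha})$ in total. For two ends at one junction, forming an angle $\vartheta$, and for $u,v<p$,
$$
|z_{e,u}-z_{e',v}|^{-\alpha}=(2R\sin(\vartheta/2))^{-\alpha}+O(R^{-\alpha-1}).
$$
Since $\sum\lambda_u=1/2$, condition (3) gives
$$
H(s)=E_0+\tfrac12R^{-\alpha}\sum_\nu Q_\nu+o(R^{-\alpha}).
$$
In terms of the port spins, $Q_\nu$ for the three junction types is respectively
$$
(2\sin(\vartheta/2))^{-\alpha}s_1s_2,\qquad
\tfrac12\,3^{-\alpha/2}\big((s_1+s_2+s_3-q_\nu)^2-4\big),
$$
$$
2^{-\alpha/2}(s_1+s_3)(s_2+s_4)+2^{-\alpha}(s_1s_3+s_2s_4).
$$
The last expression equals $-4\cdot2^{-\alpha/2}+2\cdot2^{-\alpha}$ if the four spins alternate. Otherwise it is at least $-2\cdot2^{-\alpha}$, which is strictly larger.

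So each $Q_\nu$ is minimal exactly when the equations at $\nu$ hold, and otherwise exceeds its minimum by $\Omega(1)$. Put $H_0=E_0+\frac12R^{-\alpha}\sum_\nu\min Q_\nu$, and let $\Delta$ be a small constant multiple of $R^{-\alpha}$. This proves the lemma for alternating $s$.

Now suppose $s$ is not alternating. We compare it with any alternating binary $s^\circ$. Let
$$
K(r)=(r^2+\rho^2)^{-\alpha/2},\qquad \psi(r)=r^{-\alpha}-K(r).
$$
Then
$$
E(s)=\sum_{i,j}K(|z_i-z_j|)s_is_j-M\rho^{-\alpha}+\sum_{i\ne j}\psi(|z_i-z_j|)s_is_j .
$$

*The $K$-sum.* We have $K(r)=\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2-1}e^{-t\rho^2}e^{-tr^2}\,dt$. Gaussian kernels are positive semidefinite, so the $K$-sum is non-negative for $s$. For $s^\circ$, apply Lemma 2 twice with $B=O(\rho^{-\alpha-p})$. The $K$-sum is then $O(n^2\rho^{-\alpha}+M^2\rho^{-p})=o(1)$.

*The $\psi$-sum between different wires.* We have $0\le\psi(r)\le\frac\alpha2\rho^2r^{-\alpha-2}$. On two meeting segments, sites at distances $u,v$ from the common junction are $\Omega(u+v)$ apart. On at least one of the two wires, all these distances are at least $R$. Such a pair of wires therefore contributes $O(\rho^2R^{-\alpha})$. Disjoint segments contribute $O(M^2\rho^2L^{-\alpha-2})$ in total. By (3), the whole sum is $o(1)$ for every configuration.

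*The $\psi$-sum within a wire.* Here we use the classical fact that convex repulsion favors alternation (cf. [12]). The function $\psi$ is convex, because
$$
K''(r)\le\alpha(\alpha+1)(r^2+\rho^2)^{-\alpha/2-1}\le(r^{-\alpha})''.
$$
Hence $a_k=\psi(k-1)-2\psi(k)+\psi(k+1)\ge0$ for $k\ge2$. Telescoping gives $\psi(r)=\sum_{k\ge2}a_k\max(k-r,0)$ for integers $r\ge1$. Extending the spins of a wire of $\ell$ sites by zeros, we obtain
$$
\sum_{u\ne v}\psi(|u-v|)s_us_v=\sum_{k\ge2}a_k\Big[\sum_{j\in\mathbb Z}(s_{j+1}+\dots+s_{j+k})^2-k\ell\Big].
$$
By parity, alternating spins minimize every square. Two equal neighbors raise one square with $k=2$ from 0 to 4. Moreover, $a_2\to1-2\cdot2^{-\alpha}+3^{-\alpha}>0$.

The linear part of $H$ is $o(1)$. Altogether,
$$
H(s)\ge H(s^\circ)+4a_2-o(1)\ge H_0+20\Delta. \qquad ∎
$$

We identify a set $S$ of sites with the binary configuration that is $+1$ on $S$. The interference at site $i$ is
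$$
I_i(s)=\sum_jg_{ij}\frac{1+s_j}2 .
$$
In a valid configuration, it is almost determined by $s_i$.

**Lemma 4.** *If $s,s'$ are valid, not necessarily binary, and $s_i=s_i'$, then $I_i(s)-I_i(s')=o(\Delta/M)$.*

*Proof.* The vector $t=s-s'$ is alternating and vanishes on the wire of $i$. Its end values sum to zero at every junction. In $\sum_jg_{ij}t_j$, replace all other wires by their ends using Lemma 2. The error is $O(L^{-\alpha-1})$. Let $w$ be the segment containing $z_i$, and consider the ends at a junction $\nu$.

- Suppose $\nu$ is not on $w$. The first $p$ sites of these ends lie within $O(R)$ of $\nu$, while $z_i$ is at distance $\Omega(L)$. As the end values sum to zero, the contribution is $O(RL^{-\alpha-1})$.
- Suppose $\nu$ is an endpoint of $w$ and is a 2- or 4-junction. Then all end values of $t$ at $\nu$ vanish.
- Otherwise $\nu$ is a 3-junction at an endpoint of $w$, or a crossing in the interior of $w$. In both cases exactly two ends of other wires are at $\nu$. Their values are opposite, and their first $p$ sites are mirror images in the line of $w$. Their contributions cancel.

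Thus the difference is $O(nRL^{-\alpha-1})$, which is $o(\Delta/M)$ by (3). ∎

The following lemma collects what is needed for scheduling. Its real numbers are computable to any inverse polynomial accuracy.

**Lemma 5.** *In polynomial time one can either conclude that $\mathcal G$ is not 3-colorable, or find numbers $m_i\in\{1,2\}$, $\tau_i$ and $\beta_i$ with*
$$
\sum_im_i=3M/2,\qquad \Delta/M\le\tau_i=O(M),\qquad |\beta_i|=O(M),
$$
*such that the following hold.*

*(a) If $\mathcal G$ is 3-colorable, there are sets $S_1,S_2,S_3$ of size $M/2$ such that site $i$ lies in exactly $m_i$ of them, and $I_i(S_k)\le\tau_i-\Delta/M$ for $i\in S_k$.*

*(b) If $\mathcal G$ is not 3-colorable, every set $S$ satisfies*
$$
\sum_{i\in S}\big(I_i(S)-\tau_i-\beta_i\big)\ge\Delta-\tfrac13\sum_i\beta_im_i .
$$

*Proof.* In a valid configuration, $s_i$ is a clause variable times a sign, both known from the construction. Put $m_i=1$ if the sign is positive and $m_i=2$ otherwise. These values alternate along each wire, so their sum is $3M/2$. If $\mathcal G$ is 3-colorable, the cyclic shifts of a coloring give valid sets $S_1,S_2,S_3$ with the stated sizes and multiplicities.

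For each $i$, use linear programming to find a valid real configuration $s^{(i)}$ with $s^{(i)}_i=1$. If none exists, $\mathcal G$ is not 3-colorable. Otherwise put $\bar\tau_i=I_i(s^{(i)})$ and $\tau_i=\bar\tau_i+2\Delta/M$. Lemma 4 gives (a).

Let $x=(1+s)/2$ be the indicator vector of $S$. Comparing quadratic terms shows that
$$
\sum_{i\in S}(I_i(S)-\bar\tau_i)=\tfrac14(H(s)-H_0)+A(x) \tag{5}
$$
for an explicit affine function $A$. Let $\beta_i$ be its linear coefficients. They are $O(M)$.

If $\mathcal G$ is 3-colorable, Lemmas 3 and 4 show that $A=o(\Delta)$ at each of the three sets $S_k$. Averaging gives $A(m/3)=o(\Delta)$. We therefore compute $A(m/3)$ to within $\Delta/2$, and conclude that $\mathcal G$ is not 3-colorable if the result is below $-\Delta$. In the remaining case, $A(m/3)\ge-2\Delta$.

If $\mathcal G$ is not 3-colorable, Lemma 3 now bounds (5) from below by
$$
5\Delta-2\Delta+\sum_i\beta_i(x_i-m_i/3).
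$$
Replacing $\bar\tau_i$ by $\tau_i$ costs at most $2\Delta$, and (b) follows. ∎

## VI. Complexity of Scheduling in the Plane

If $F$ is a positive constant, activating all links at once is optimal. Every other rate function gives a hard problem.

**Theorem 6.** *Let $F$ be non-decreasing and non-constant, and let $\alpha>0$. There is a constant $c>0$ such that approximating $T^*$ within $1+N^{-c}$ is NP-hard for planar instances with equal powers in which*

1. *all demands belong to $\{1,2,3\}$;*
2. *all coordinates are rationals whose numerators and denominators are bounded by a polynomial in $N$;*
3. *all link lengths agree within a factor $1+1/N$, and the total interference at each receiver is at most $1/N$ times the noise.*

*In particular, the problem is strongly NP-hard and has no fully polynomial-time approximation scheme unless P = NP.*

*Proof.* We reduce from 3-colorability. Apply Lemma 5, and assume it has not already decided the instance. Note that $\Delta=\Omega(M^{-\alpha})$.

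Choose $M\ll D\ll D'\ll1/\theta$, each a sufficiently large fixed power of the preceding one. Put $\varepsilon=D^{-\alpha}$ and $\eta=(D')^{-\alpha}$, and take $y^*,h^*,\mu$ from Lemma 1.

There are $N=M+1$ links. Link $i\ge1$ has its transmitter at $Dz_i$ and demand $m_i$. Link 0 has its transmitter at $(D',0)$ and demand 3. It serves to limit the number of active links. Each receiver is placed to the right of its transmitter, at the distance $l_i$ given by
$$
l_i^\alpha=\frac{y^*}{1+\varepsilon\tau_i}\quad(i\ge1),\qquad
l_0^\alpha=\frac{y^*}{1+\eta(M/2+\varepsilon^2)}.
$$
Round the coordinates to multiples of $\theta$. Properties 1–3 hold, and every link has positive rate when active alone.

Consider a group $S$ or $S\cup\{0\}$, where $S\subseteq\{1,\dots,M\}$. Let $y_i$ be the reciprocal SINR of an active link $i$. The interference at $i\in S$ is $\varepsilon I_i(S)(1+O(1/D))+O(\eta)$. Hence
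$$
\begin{aligned}
y_i/y^*&=1+\varepsilon(I_i(S)-\tau_i)+O(\varepsilon M/D+\varepsilon^2M^2+\eta+\theta)\\
&=1+\varepsilon\big(I_i(S)-\tau_i+o(\Delta/M)\big).
\end{aligned}\tag{6}
$$
The interference at link 0 is $\eta|S|(1+O(DM/D'))$. Hence
$$
y_0/y^*=1+\eta\big(|S|-M/2-\varepsilon^2+o(\varepsilon^2)\big). \tag{7}
$$

Suppose $\mathcal G$ is 3-colorable. By Lemma 5(a), (6) and (7), every member of $S_k\cup\{0\}$ has $y_i\le y^*$, and thus rate at least $h^*$. Running each of the three groups for time $1/h^*$ meets all demands. So $T^*\le3/h^*$.

Suppose $\mathcal G$ is not 3-colorable. By (1), (6) and (7), the rates in any group satisfy
$$
r_i/h^*\le1-\mu\varepsilon(I_i(S)-\tau_i)+o(\varepsilon\Delta/M)\qquad(i\in S),
$$
$$
r_0/h^*\le1-\mu\eta(|S|-M/2)+O(\eta\varepsilon^2).
$$
The second bound also holds when link 0 is inactive, since its right side is positive.

Take the positive weights $\pi_0=1/(\mu\eta)$ and $\pi_i=1+\mu\varepsilon\beta_i$. Put
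$$
\Pi=\frac13\sum_{i=0}^M\pi_id_i=\pi_0+\frac M2+\frac{\mu\varepsilon}3\sum_{i=1}^M\beta_im_i=O(1/\eta).
$$
In the weighted sum of the rate bounds, the terms $|S|$ cancel. Using $\varepsilon M^3=o(\Delta)$ and then Lemma 5(b), we get
$$
\begin{aligned}
\frac1{h^*}\sum_{i=0}^M\pi_ir_i
&\le\pi_0+\frac M2-\mu\varepsilon\sum_{i\in S}(I_i(S)-\tau_i-\beta_i)+o(\varepsilon\Delta)\\
&\le\Pi-\frac{\mu\varepsilon\Delta}2 .
\end{aligned}
$$
By (2), $T^*\ge(3/h^*)(1+\Omega(\varepsilon\eta\Delta))$.

The relative gap is at least inverse polynomial in $N$, and $h^*$ can be computed to a much finer accuracy. The theorem follows. ∎

Theorem 6 contains [1, Theorem 3]. It also covers threshold rates and step functions with any number of rate levels.

**Remark 1.** In the colorable case, one of the three groups has weighted sum-rate at least $h^*\Pi$. The weights are efficiently computable. Thus maximizing the weighted sum-rate over groups, which is the pricing step of the column generation algorithm in [1], is strongly NP-hard on the same instances.

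## VII. Complexity of Approximate Scheduling on a Line

We now obtain a constant gap under the following condition.

**Condition 1.** *There are constants $b,C>0$ such that $F(\gamma)/\gamma^b\to C$ as $\gamma\to0$.*

The Shannon rate $\log_2(1+\gamma)$, the linear rate and the BPSK rate of [1] satisfy it with $b=1$.

Under this condition, long links on a line can represent the arcs of any directed graph. Scheduling then becomes fractional covering by directed cuts; see [16] for the undirected problem. One large cut is not enough, because every arc must be served. Following the idea of Feige and Kilian [15], we therefore randomize the witness in Håstad's reduction [13]. The soundness calculation below is Håstad's.

**Lemma 7.** *For every fixed $\delta\in(0,1/4)$, the following cases are NP-hard to distinguish for a system of equations $x_1x_2x_3=\pm1$, each in three distinct $\pm1$ variables, with weights summing to 1.*

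*(a) There is a random assignment under which each of the four satisfying triples of every equation has probability at least $(1-2\delta)/4$.*

*(b) No assignment satisfies weight more than $1/2+\delta$.*

*Proof.* We may take $\delta$ rational. For some $\delta_0>0$, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a fraction $\delta_0$ of the edges monochromatic [17].

Choose $k$ random edges $\mathbf e$ and a random endpoint of each, forming $\mathbf v$. One player sees $\mathbf e$ and properly colors each edge, giving one of $6^k$ answers. The other sees $\mathbf v$ and colors each endpoint. They win if the second answer is the restriction $\varphi$ of the first. For graphs of the second kind, the winning probability is at most $\omega_k=2^{-\Omega(k)}$, by the parallel repetition theorem [18].

Introduce odd $\pm1$-valued tables $A_{\mathbf v}$ on $\{\pm1\}^{3^k}$ and $B_{\mathbf e},C_{\mathbf e}$ on $\{\pm1\}^{6^k}$. There is one variable for each pair of opposite arguments. Choose $f,g$ uniformly, and let $\xi$ have independent signs, each $-1$ with probability $\delta$. The equations, weighted by their probabilities, are
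$$
A_{\mathbf v}(f)\,B_{\mathbf e}(g)\,C_{\mathbf e}((f\circ\varphi)g\xi)=1.
$$
By Fourier expansion, the mean of the left side is
$$
\mathbb E\sum_U\hat A_{\mathbf v}(U')\hat B_{\mathbf e}(U)\hat C_{\mathbf e}(U)(1-2\delta)^{|U|},
$$
where $U'$ consists of the answers having an odd number of preimages in $U$. Only non-empty sets contribute, since the tables are odd. By Cauchy–Schwarz and Parseval, the square of this mean is at most
$$
\frac1{4\delta}\,\mathbb E\sum_{U\ne\emptyset}\frac{\hat A_{\mathbf v}(U')^2\hat B_{\mathbf e}(U)^2}{|U|}.
$$
Let each player sample a set according to the squared Fourier coefficients and answer with a random element. They win with probability at least the last expectation. So for graphs of the second kind, the squared mean is at most $\omega_k/(4\delta)$.

Discard the equations in which more than a fraction $2\delta$ of the entries of $\xi$ are $-1$, and renormalize. The discarded weight tends to zero as $k$ grows. Thus (b) holds for a large constant $k$.

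Given a proper coloring, permute the colors randomly and independently in each of the $k$ positions. The answer $a$ to any fixed $\mathbf e$ is then uniform. Let every table evaluate its argument at the corresponding answer. Multiply the $A$-, $B$- and $C$-tables by $\zeta_1$, $\zeta_2$ and $\zeta_1\zeta_2$, where $\zeta_1,\zeta_2$ are independent random signs. An equation holds when $\xi(a)=1$, which has probability at least $1-2\delta$. Its four satisfying triples are equally likely, giving (a). ∎

An arc *leaves* a vertex set $X$ if its tail is in $X$ and its head is not. Gadgets with the ratio in the next lemma are due to Trevisan et al. [14]. We give one explicitly.

**Lemma 8.** *There is a weighted digraph with terminals $x_1,x_2,x_3$ and the following property. Prescribe which terminals belong to $X$. Then the maximum weight leaving $X$ is 78 if their number is even, and 66 if it is odd. Reversing all arcs exchanges the parities.*

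*Proof.* For $j,k\in\{1,2,3\}$ with $j\ne k$, take the following arcs.

| Arc | $u_0\to x_j$ | $x_j\to u_0$ | $x_j\to x_k$ | $u_j\to x_k$ | $x_k\to u_j$ | $u_j\to v_j$ | $v_j\to x_j$ |
|---|---|---|---|---|---|---|---|
| Weight | 6 | 12 | 2 | 5 | 5 | 10 | 10 |

Suppose $t$ terminals lie in $X$, of which $t_j$ are different from $x_j$. The arcs at $u_0$ give $\max(18-6t,12t)$, and those between terminals give $2t(3-t)$. The arcs at $u_j,v_j$ give $\max(20-5t_j,\ 5t_j+10\cdot\mathbf 1[x_j\notin X])$. For $t=0,1,2,3$, the three contributions are
$$
18+0+60,\qquad12+4+50,\qquad24+4+50,\qquad36+0+30 .
$$
Reversing the arcs amounts to complementing $X$. ∎

**Theorem 9.** *Let $F$ satisfy Condition 1, and let $\alpha>0$. Approximating $T^*$ within any constant factor below $13/12$ is NP-hard, even with equal powers and all nodes on a line.*

*Proof.* Take a system from Lemma 7, and represent the value $-1$ by membership in $X$. Replace each equation by a gadget of the appropriate parity, with its own non-terminal vertices. Multiply the arc weights by the weight of the equation, and call the results $w_a$. Their total is $O(1)$.

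For each satisfying triple of an equation, fix an optimal placement of the non-terminals. Let $p_a$ be the fraction of these four placements in which arc $a$ leaves $X$. Delete the arcs with $p_a=0$. Then $\sum_aw_ap_a=78$.

In case (a), there is a random set $X$ that each arc $a$ leaves with probability at least $(1-2\delta)p_a$. In case (b), the weight leaving any set is at most $72+12\delta$.

Number the arcs $1,\dots,N$, and number the vertices by consecutive integers. Let $D$ be a large fixed power of $N$. For the arc $a=(u,v)$, put a transmitter at $uD+a/D$ and a receiver at $vD-a/D$. Let $\bar r_a=F((|u-v|D)^{-\alpha})$, and choose a rational demand $d_a=(1+o(1))p_a\bar r_a$.

Suppose $a$ is active. If no active arc has tail $v$, the interference at $a$ is at most $N(D/2)^{-\alpha}=o(1)$. By Condition 1, its rate is $(1+o(1))\bar r_a$. Otherwise the interference is at least $(D/(2N))^\alpha\to\infty$, and the rate is $o(\bar r_a)$. Both estimates are uniform over arcs and groups.

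In case (a), run the arcs leaving $X$ for a time proportional to the probability of $X$. This gives
$$
T^*\le\frac{1+o(1)}{1-2\delta}.
$$
In case (b), let $X$ be the set of tails of a group. Every member that does not leave $X$ has rate $o(\bar r_a)$. Applying (2) with $\pi_a=w_a/\bar r_a$ gives
$$
T^*\ge\frac{78-o(1)}{72+12\delta}.
$$
Choosing $\delta$ small completes the proof. ∎

## VIII. Conclusion

We have classified the monotone rate functions for minimum-length scheduling in the plane. Constant functions make the problem trivial. All others make it strongly NP-hard, for every path-loss exponent and with equal powers. For Shannon rates and other functions satisfying Condition 1, there is no polynomial-time approximation scheme even on a line, unless P = NP.

The constant gap uses links with a low signal-to-noise ratio, and we do not claim that $13/12$ is the best factor. The exact approximation threshold for Shannon rates is not determined here. Neither is the complexity on a line for rate functions outside Condition 1.
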